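\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Crofton forms on rational $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Li and Zhang on Donaldson's ``tamed to compatible'' question and the almost K\"ahler Nakai--Moishezon criterion for rational $4$-manifolds. Averaging the small deformations of one $J$-holomorphic sphere of positive square gives a closed, semipositive $J$-invariant form, which is already smooth and is positive along the sphere. A count of points produces such a sphere through each point of the manifold. No estimates on currents are needed.
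\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $J$ be an almost complex structure on a closed connected $4$-manifold $M$, oriented by $J$. A real $2$-form $\alpha$ is \emph{$J$-invariant} if $\alpha(Jv,Jw)=\alpha(v,w)$. It is \emph{semipositive} if $\alpha(v,Jv)\geq0$ for all $v$, and \emph{positive} at $x$ if the inequality is strict for all nonzero $v\in T_xM$. One calls $J$ \emph{tamed} if some closed form is everywhere positive. If this form can be taken $J$-invariant, it is called \emph{compatible} and $J$ is called \emph{almost K\"ahler}. The following question comes from \cite{D}.

\begin{question}\label{Q}
Is every tamed almost complex structure on a closed $4$-manifold almost K\"ahler?
\end{question}

For $\CP^2$ the answer is yes by Gromov \cite{Gr} and Taubes \cite{T}. Taubes \cite{T1} treated generic tamed $J$ when $b^+=1$, by integrating over a moduli space of curves and regularizing the resulting current. Li and Zhang \cite{LZ} adapted his method to non-generic $J$ on the \emph{rational} manifolds, namely $S^2\times S^2$ and $M_k=\CP^2\#k\overline{\CP^2}$. Tan, Wang, Zhou and Zhu \cite{TWZZ} gave an analytic argument under a cohomological hypothesis that includes $b^+=1$. A recent preprint of OpenAI \cite{O} answers Question \ref{Q} in general, by Hahn--Banach separation and a fine analysis of positive currents.

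Our aim is a short proof of the main results of \cite{LZ}. The first two are Theorems 1.2 and 1.3 there. A \emph{$-1$ curve} is an embedded $J$-holomorphic sphere of square $-1$.

\begin{theorem}\label{bundle}
On $S^2\times S^2$ and on $M_1$, every tamed $J$ is almost K\"ahler.
\end{theorem}

\begin{theorem}\label{blowup}
Let $k\geq2$. A tamed $J$ on $M_k$ that has $k$ disjoint $-1$ curves is almost K\"ahler.
\end{theorem}

Both follow from a criterion that needs no taming form and no assumption on the topology of $M$.

\begin{theorem}\label{criterion}
If every point of $M$ lies on an embedded $J$-holomorphic sphere of positive square, then $J$ is almost K\"ahler.
\end{theorem}

The same construction determines the cone $\mathcal K_J^c\subset H^2(M;\mathbb R)$ of classes of compatible forms. This cone is clearly contained in
$$\mathcal P_J=\{u\mid u\cdot u>0,\ u\cdot C>0\text{ for every $J$-holomorphic curve }C\}.$$
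The equality $\mathcal K_J^c=\mathcal P_J$ is the almost K\"ahler Nakai--Moishezon criterion. As in \cite{LZ}, a tamed $J$ with canonical class $K$ is \emph{good} if $-K$ is the class of a smooth curve of genus one and every rational curve of negative square is a $-1$ curve. It is \emph{del Pezzo} if $-K$ is the class of a taming form. The next statement contains Theorems 1.5 and 1.6 of \cite{LZ}; see \cite{Z} for further cases.

\begin{theorem}\label{NM}
The equality $\mathcal K_J^c=\mathcal P_J$ holds for every tamed $J$ on $S^2\times S^2$ or $M_1$, and for every good or del Pezzo $J$ on a rational manifold.
\end{theorem}

The idea of averaging curves is Gromov's \cite[2.4.A$'$]{Gr}. Sikorav \cite[3.B]{Sik} writes out the resulting Crofton form for lines in $\CP^2$, and semipositive forms built from spheres of square zero are familiar from inflation \cite[\S4.1]{Bi}. Cattalani \cite{Ca} obtains taming forms from an abundance of curves. Our point is that one should average only near a single embedded sphere. There the evaluation map is a submersion, as it is for free rational curves in algebraic geometry, so the average is smooth from the start. Since we then need only one sphere through each point, an elementary count replaces the structure theory of reducible curves in \cite{LZ2}. The choice of homology classes in Section \ref{forms}, and the reduction of Theorem \ref{NM} to a cone of sphere classes, follow \cite{LZ}. No result of \cite{LZ, LZ2, T1, TWZZ, O} is used.

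Section \ref{background} states the standard facts that we quote. Section \ref{crofton} proves Theorem \ref{criterion}, and Section \ref{nef} finds the spheres. Section \ref{forms} deduces Theorems \ref{bundle}, \ref{blowup} and \ref{NM}, and ends with a comparison of methods.

\section{Pseudo-holomorphic spheres and sphere classes}\label{background}

We identify homology and cohomology by Poincar\'e duality, and often write $C$ for the class of $C$. The results in this section date from 2001 or earlier. General references are \cite{MS, W}.

\subsection{Curves and their deformations}
A \emph{curve} is an irreducible $J$-holomorphic subvariety, that is, the image of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. It is \emph{rational} if that surface is a sphere, and \emph{negative} if $C^2<0$. We use two facts throughout.
\begin{itemize}
\item \emph{Positivity of intersections.} Distinct curves $C,C'$ meet in finitely many points. Each contributes at least $1$ to $C\cdot C'$, and exactly $1$ only if the intersection there is transverse.
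\item \emph{Adjunction.} The number $g_J(C)=1+\frac12(C^2+K\cdot C)$ is a non-negative integer. It vanishes exactly when $C$ is a smooth rational curve, that is, an embedded sphere.
\end{itemize}

We also need automatic transversality, which holds for every $J$.

\begin{theorem}[\cite{Gr, HLS}]\label{auto}
Let $C$ be a smooth rational curve with $C^2=n\geq0$. There are an open ball $B\subset\mathbb R^{2n+2}$ about $0$ and a smooth map $f:B\times S^2\to M$ with the following properties.
\begin{enumerate}
\item Each $f(t,\cdot)$ is an embedding onto a smooth rational curve $C_t$, and $C_0=C$.
\item For $0\neq v\in\mathbb R^{2n+2}$, the section of the normal bundle of $C$ defined by $\partial_vf(0,\cdot)$ has at most $n$ zeros.
\end{enumerate}
\end{theorem}

Here $\mathbb R^{2n+2}$ is the kernel of the normal Cauchy--Riemann operator, which is surjective. Item (2) holds because the zeros of a nonzero element of the kernel are isolated and have positive index.

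\subsection{Sphere classes}
From now on, except in Section \ref{crofton}, $J$ is tamed by a symplectic form $\omega$.

\begin{definition}
A \emph{sphere class} is the class $e$ of an embedded $\omega$-symplectic sphere with $e^2\geq-1$. It is \emph{exceptional} if $e^2=-1$.
\end{definition}

Such a class satisfies $K\cdot e=-e^2-2$.

\begin{theorem}[\cite{Gr, Mc}; for (3) see also {\cite[Lemma 3.5]{LL2}}]\label{exist}
\hfill
\begin{enumerate}
\item Deforming $\omega$ through symplectic forms does not change the set of sphere classes.
\item Given a sphere class $e$ and $e^2+1$ points of $M$, one can write $e=\sum m_iC_i$ with integers $m_i\geq1$ and distinct rational curves $C_i$ whose union is connected and contains the points.
\item Distinct exceptional classes pair non-negatively. Pairwise orthogonal exceptional classes are represented by disjoint symplectic spheres.
\end{enumerate}
\end{theorem}

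Item (2) is Gromov compactness together with the nonvanishing of the genus zero invariant of $e$. It gives no control on the number or type of the components.

\subsection{Rational manifolds}
\begin{theorem}[\cite{Mc, T, LL1}]\label{class}
Let $M$ be rational. There is a diffeomorphism from $M$ to $\CP^1\times\CP^1$, or to the blow-up of $\CP^2$ at $k$ points with no three collinear, that takes $\omega$ to a form deformation equivalent to a K\"ahler form. If $k$ disjoint symplectic spheres of square $-1$ in $M_k$ are given, the diffeomorphism can be chosen to take their classes to those of the exceptional divisors.
\end{theorem}

The last sentence expresses the facts that blowing down the spheres gives a standard $\CP^2$, and that symplectic blow-ups are unique up to deformation.

On $M_k$, the classes $H,E_1,\dots,E_k$ of a line and of the exceptional divisors under such a diffeomorphism form a \emph{standard basis}. In it $K=-3H+\sum E_i$. By Theorem \ref{exist}(1), any smooth rational curve of square at least $-1$ in the complex surface gives a sphere class. In particular,
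$$H,\quad E_i,\quad H-E_i,\quad 2H-E_i,\quad H-E_i-E_j\ (i\neq j)$$
are sphere classes.

Call a class \emph{forward} if its square is non-negative and it pairs positively with $[\omega]$. Since $b^+=1$, two forward classes pair non-negatively, and positively if one of them has positive square. This is the \emph{light cone lemma}.

\section{The Crofton form of a smooth rational curve}\label{crofton}

\begin{prop}\label{form}
Let $C$ be a smooth rational curve with $C^2=n\geq0$. Its class is represented by a smooth, closed, semipositive $J$-invariant form $\alpha$. If $n\geq1$, then $\alpha$ can be chosen positive at every point of $C$.
\end{prop}

\begin{proof}
Take $f$ from Theorem \ref{auto}, and let $N$ be the normal bundle of $C$. For distinct $z_0,\dots,z_n\in S^2$, item (2) says that the evaluation $\mathbb R^{2n+2}\to\bigoplus_iN_{z_i}$ is injective. The dimensions agree, so it is bijective. Therefore the map
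\begin{equation}\label{ev}
B\times(S^2)^{n+1}\to M^{n+1},\qquad (t,w_0,\dots,w_n)\mapsto\big(f(t,w_i)\big)_{i}
\end{equation}
is a local diffeomorphism at $(0,z_0,\dots,z_n)$. Since $z_0$ is arbitrary, $f$ is a submersion along $\{0\}\times S^2$. Shrink $B$ so that $f$ is a submersion everywhere.

\emph{Construction.} Choose a smooth function $\rho\geq0$ with compact support in $B$, with $\rho(0)>0$ and $\int\rho\,dt=1$. Choose a positive volume form $\vol$ on $M$, and an area form $\sigma$ on $S^2$ inducing the complex orientation on the $C_t$. Put $\tau(t,z)=\partial_1f\wedge\partial_2f$, where $\partial_1,\partial_2$ is any basis of $T_zS^2$ with $\sigma(\partial_1,\partial_2)=1$. Then $\tau=\xi\wedge J\xi$ for some nonzero vector $\xi$ tangent to $C_t$.

Because $f$ is a submersion, Fubini's theorem decomposes the measure $\rho\,dt\,\sigma$ along its fibers:
$$\int_{B\times S^2}\varphi\,\rho\,dt\,\sigma=\int_M\Big(\int_{f^{-1}(x)}\varphi\,d\mu_x\Big)\vol .$$
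Each $\mu_x$ has a smooth density on $f^{-1}(x)$, positive where $\rho>0$. For smooth $\varphi$ the inner integral is a smooth function of $x$, as one sees from a partition of unity and charts in which $f$ is a projection. So
\begin{equation}\label{alpha}
\alpha_x(v,w)=\int_{f^{-1}(x)}\vol(\tau\wedge v\wedge w)\,d\mu_x
\end{equation}
defines a smooth $2$-form on $M$.

\emph{Closedness and class.} For any $2$-form $\beta$ we have $\vol(\tau\wedge\cdot)\wedge\beta=\beta(\tau)\,\vol$. Hence
$$\int_M\alpha\wedge\beta=\int_B\Big(\int_{C_t}\beta\Big)\rho(t)\,dt .$$
Taking $\beta$ exact shows that $d\alpha=0$. Taking $\beta$ closed shows that $[\alpha]=[C]$.

\emph{Invariance and positivity.} Since $J$ fixes $\tau$ and $\vol$, the integrand of \eqref{alpha} is $J$-invariant. For $w=Jv$ it equals $\vol(\xi,J\xi,v,Jv)$. This is non-negative, and vanishes only if $v$ is tangent to $C_t$. Thus $\alpha$ is semipositive, and it is positive at any point where two curves $C_t$ with $\rho(t)>0$ cross transversely.

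Now let $n\geq1$ and $x\in C$. Choose distinct points $x_0=x,x_1,\dots,x_n$ on $C$, and move $x_n$ slightly off $C$. By \eqref{ev}, some $C_t$ with $\rho(t)>0$ contains $x_0,\dots,x_{n-1}$ and the moved point. Then $C_t\neq C$, and the two curves have $n=C_t\cdot C$ known common points. Each of these intersections must be transverse, including the one at $x$. So $\alpha$ is positive at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For each $x$, Proposition \ref{form} gives a closed, semipositive $J$-invariant form that is positive at $x$, and hence near $x$. By compactness, a sum of finitely many of these forms is positive everywhere.
\end{proof}

\section{Smooth rational curves in a $J$-nef class}\label{nef}

A class is \emph{$J$-nef} if it pairs non-negatively with every curve.

\subsection{Points in general position}
\begin{lemma}\label{points}
For any $x\in M$ and $n\geq0$ there is a set $Y$ of $n+1$ points, containing $x$, such that every curve $C$ satisfies
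$$|C\cap Y|\leq C^2+1\ \text{ if }C^2\geq0,\qquad C\cap Y\subset\{x\}\ \text{ if }C^2<0 .$$
Moreover, the union of the negative curves has measure zero.
\end{lemma}

\begin{proof}
Say that a finite set $Z$ \emph{pins} $C$ if $|C\cap Z|>C^2$. Negative curves are pinned by every $Z$. By positivity of intersections, a curve pinned by $Z$ is determined by its homology class and the subset $C\cap Z$. So $Z$ pins only countably many curves, and their union has measure zero.

Put $y_0=x$. For $j=1,\dots,n$, choose a new point $y_j$ on no curve pinned by $\{y_0,\dots,y_{j-1}\}$, and let $Y=\{y_0,\dots,y_n\}$. No negative curve contains a $y_j$ with $j\geq1$. If a curve with $C^2\geq0$ contained more than $C^2+1$ points of $Y$, the last of them would lie on a curve pinned by the earlier ones.
\end{proof}

\subsection{A smooth curve through a given point}
\begin{prop}\label{through}
Let $e$ be a $J$-nef sphere class with $e^2=n\geq0$. Suppose that $e\cdot C>0$ for every negative curve $C$ through $x$. Then $x$ lies on a smooth rational curve in the class $e$.
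\end{prop}

\begin{proof}
Take $Y$ from Lemma \ref{points}. By Theorem \ref{exist}(2), $e=\sum m_iC_i$ with $\bigcup C_i$ connected and containing $Y$.

Suppose there are at least two curves $C_i$. We claim that $|C_i\cap Y|\leq e\cdot C_i$ for each $i$. If $C_i^2\geq0$, then, since $C_i$ meets another component,
$$e\cdot C_i\geq m_iC_i^2+1\geq|C_i\cap Y| .$$
If $C_i^2<0$, then $C_i\cap Y\subset\{x\}$, and the claim is our hypothesis on $e$. Summing gives the contradiction
$$n+1\leq\sum|C_i\cap Y|\leq\sum m_i\,e\cdot C_i=e^2=n .$$

So $e=mC$ for a single curve $C\supset Y$, and $n+1\leq C^2+1=n/m^2+1$. If $n>0$, this forces $m=1$. If $n=0$, then $K\cdot C=-2/m$ is even by adjunction, and again $m=1$. Finally $g_J(C)=1+\frac12(e^2+K\cdot e)=0$, so $C$ is a smooth rational curve.
\end{proof}

\section{Almost K\"ahler forms from $J$-nef classes}\label{forms}

\subsection{From tamed to compatible}

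\subsubsection{$S^2$-bundles over $S^2$}
Let $M$ be $S^2\times S^2$ or $M_1$, and put $\epsilon=0$ or $1$ respectively. Theorem \ref{class} gives a section class $S$ and a fiber class $F$, forming a basis, with
$$S^2=-\epsilon,\quad S\cdot F=1,\quad F^2=0,\quad K\cdot S=\epsilon-2,\quad K\cdot F=-2 .$$
The class $F$ and the classes $S+mF$, $m\geq0$, are sphere classes. When $\epsilon=0$ we label the factors so that $\omega(F)\leq\omega(S)$.

\begin{lemma}\label{negative}
There is at most one negative curve. Its class is $S-qF$ for some $q\geq0$.
\end{lemma}

\begin{proof}
Let $C=aS+bF$ be a negative curve, and put $c=2b-\epsilon a$. Then
$$C^2=ac<0,\qquad 2g_J(C)=(a-1)(c-2)\geq0 .$$
Suppose $a<0$, so that $c\in\{1,2\}$. If $\epsilon=0$, then $b=1$ and $\omega(C)\leq\omega(F)-\omega(S)\leq0$. If $\epsilon=1$, then $b\leq0$ and $\omega(C)<0$. Both are impossible. Hence $a>0>c$, which gives $a=1$ and $b\leq0$. Two such classes have intersection number $(c+c')/2<0$, so they cannot belong to distinct curves.
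\end{proof}

Let $D=S-qF$ be the class of the negative curve. If there is none, let $q=0$ and $D=S$. In either case $D$ is a sum of classes of curves. Put $e=S+(q+\epsilon)F$. Then
\begin{equation}\label{dual}
e^2=2q+\epsilon\geq0,\qquad e\cdot D=0,\qquad e\cdot F=F\cdot D=1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{bundle}]
The sphere class $e+F$ has positive square and $(e+F)\cdot D=1$. By Lemma \ref{negative} and the light cone lemma, it is positive on every curve. Proposition \ref{through} gives a smooth rational curve in this class through every point, and Theorem \ref{criterion} applies.
\end{proof}

\subsubsection{$M_k$ with $k\geq2$}
\begin{proof}[Proof of Theorem \ref{blowup}]
By Theorem \ref{class}, the given $-1$ curves represent the classes $E_1,\dots,E_k$ of a standard basis. Let $C=aH-\sum b_jE_j$ be any other curve. Then $b_j=C\cdot E_j\geq0$, and $\omega(C)>0$ gives $a\geq1$. Adjunction reads
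$$\sum b_j(b_j-1)\leq(a-1)(a-2),$$
so $b_j\leq a$ for all $j$. It follows that
\begin{equation}\label{nefclasses}
H,\quad H-E_i,\quad 2H-E_i\quad\text{are $J$-nef,}
\end{equation}
and that $2H-E_i$ is positive on every curve except the $E_j$ with $j\neq i$.

Given $x$, disjointness lets us choose $i$ so that $x$ lies on no $E_j$ with $j\neq i$. By Proposition \ref{through}, $x$ lies on a smooth rational curve in the class $2H-E_i$, whose square is $3$. Theorem \ref{criterion} applies.
\end{proof}

\subsection{The cone of compatible forms}
Let $\Sigma_J$ be the convex cone generated by the $J$-nef sphere classes of non-negative square.

\begin{lemma}\label{cone}
If $J$ is almost K\"ahler, the interior of $\Sigma_J$ lies in $\mathcal K_J^c$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{through} at a point on no negative curve, and then Proposition \ref{form}. This shows that each generator of $\Sigma_J$, and so each of its elements, is the class of a closed, semipositive $J$-invariant form. Let $\alpha_0$ be compatible and $u$ interior to $\Sigma_J$. For small $\delta>0$, the class $u-\delta[\alpha_0]$ is represented by such a form $\alpha$. Then $\alpha+\delta\alpha_0$ is compatible and represents $u$.
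\end{proof}

On $M_k$ with $k\geq2$, let $\Sigma$ be the convex cone generated by the classes $H$ and $H-E_i$ of all standard bases. Let $U$ be the set of forward classes $u$ with
$$u^2>0,\qquad K\cdot u<0,\qquad u\cdot E>0\ \text{ for all exceptional }E .$$
The next statement is a form of the description of the sphere cone in \cite{LZ}. We prove it in \S\ref{lattice}.

\begin{prop}\label{U}
$U$ is contained in the interior of $\Sigma$.
\end{prop}

\begin{cor}\label{top}
Let $J$ be tamed on $M_k$, $k\geq2$. If every negative rational curve is a $-1$ curve, then $U\subset\mathcal K_J^c$.
\end{cor}

\begin{proof}
Write an exceptional class as $E=\sum m_iC_i$ by Theorem \ref{exist}(2). Since $E^2<0$, some $C_i$ has $E\cdot C_i<0$. This rational curve is negative, so it is a $-1$ curve, and by Theorem \ref{exist}(3) its class is $E$.

Thus in every standard basis the $E_i$ are classes of $-1$ curves, which are disjoint by positivity of intersections. So $J$ is almost K\"ahler by Theorem \ref{blowup}, and $\Sigma\subset\Sigma_J$ by \eqref{nefclasses}. Now apply Proposition \ref{U} and Lemma \ref{cone}.
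\end{proof}

\begin{proof}[Proof of Theorem \ref{NM}]
Let $u\in\mathcal P_J$. By Theorem \ref{exist}(2), $u$ is positive on every sphere class. We must show that $u\in\mathcal K_J^c$.

On $\CP^2$, the class $H$ is positive on all curves. So $J$ is almost K\"ahler by Proposition \ref{through} and Theorem \ref{criterion}. As $u$ is a positive multiple of $H$, Lemma \ref{cone} applies.

On $S^2\times S^2$ and $M_1$, the sphere classes $e$ and $F$ are $J$-nef by \eqref{dual}, Lemma \ref{negative} and the light cone lemma. They form a basis, and
$$u=(u\cdot F)\,e+(u\cdot D)\,F$$
has positive coefficients. So Theorem \ref{bundle} and Lemma \ref{cone} apply.

On $M_k$ with $k\geq2$, the class $u$ is forward because $u^2>0$ and $u\cdot H>0$. If $J$ is good, then $-K$ is the class of a curve, so $K\cdot u<0$. If $J$ is del Pezzo, take $[\omega]=-K$. Then again $K\cdot u<0$. Also $K\cdot C<0$ for every curve, so by adjunction every negative curve is a $-1$ curve. In both cases $u\in U$, and Corollary \ref{top} applies.
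\end{proof}

\subsection{The cone of sphere classes}\label{lattice}
The argument is the classical Cremona reduction, applied to the dual cone. Let $k\geq3$ and fix a standard basis. The classes
$$H-E_2-E_3,\quad H-E_1-E_3,\quad H-E_1-E_2,\quad E_4,\ \dots,\ E_k$$
are exceptional and pairwise orthogonal. By Theorems \ref{exist}(3) and \ref{class}, they belong to a new standard basis. The formula for $K$ shows that its line class is $H'=2H-E_1-E_2-E_3$.

\begin{proof}[Proof of Proposition \ref{U}]
Fix $u\in U$. Since $b^+=1$, the formula
$$\|w\|^2=2(u\cdot w)^2/u^2-w^2$$
defines a Euclidean norm. Hence, among integral classes of a given square, only finitely many have $|u\cdot w|$ below a given bound. Applied to exceptional classes, this gives $\inf_E u\cdot E>0$, and then $u\cdot E\geq c\|E\|$ for a fixed $c>0$. Therefore $U$ is open.

A convex set in a finite dimensional space has the same interior as its closure. So it is enough to prove $u\in\overline\Sigma$. By duality, we must show that $v\cdot u\geq0$ whenever $v$ is non-negative on $\Sigma$.

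Let $\delta>0$ and $w=v+\delta u$. Then $w$ is non-negative on $\Sigma$, and $w\cdot H\geq\delta\,u\cdot H>0$ in every standard basis. By the finiteness above, some standard basis minimizes $w\cdot H$. In it, after reordering, write
$$w=dH-\sum m_iE_i\quad(m_1\geq\dots\geq m_k),\qquad u=aH-\sum b_iE_i .$$
From $u\in U$ we get
$$b_i>0,\qquad b_1+b_2<a,\qquad \sum b_i<3a .$$
From $w\cdot H\geq0$ and $w\cdot(H-E_1)\geq0$ we get $d\geq0$ and $d\geq m_1$. If $k\geq3$, minimality gives $w\cdot H'\geq w\cdot H$, that is, $d\geq m_1+m_2+m_3$.

If $k\geq3$ and $m_3\geq0$, then
\begin{align*}
\sum m_ib_i&\leq(m_1-m_3)b_1+(m_2-m_3)b_2+m_3\sum b_i\\
&\leq(m_1+m_2+m_3)\,a\leq da .
\end{align*}
Otherwise
$$\sum m_ib_i\leq m_1b_1+m_2b_2\leq d(b_1+b_2)\leq da .$$
In both cases $w\cdot u=da-\sum m_ib_i\geq0$. Let $\delta\to0$.
\end{proof}

\subsection{Remark on the earlier proofs}
The proof in \cite{LZ} starts from the same standard facts as ours. It then needs the structure of reducible curves, dimension counts for their moduli, a theory of pencils, two-sided mass estimates for a current, and Taubes' regularization of that current. Here Propositions \ref{form} and \ref{through} replace all of these steps.

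The proof in \cite{O} uses a pseudodifferential correction of a separating current, mass and heat kernel estimates, tangent measures, and a splitting theorem for currents. None of this appears above. On the other hand, \cite{O} covers all closed $4$-manifolds and needs no gauge theory. Our argument, like that of \cite{LZ}, is confined to manifolds with many spheres, and it quotes the classification in Theorem \ref{class}, which rests on Seiberg--Witten theory. That is its only use of gauge theory.

\end{document}
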